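\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,enumitem,amsmath,amssymb,amsthm,booktabs}
\usepackage[round,comma]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Monetary risk measures with convex level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which law-invariant monetary risk measures have convex level sets
(CxLS) and which are elicitable. Earlier answers assume convexity, comonotonic
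additivity, or continuity properties of the risk measure or of its score. We assume
none of these. We first show that the CxLS property holds if and only if the risk
measure is a pointwise limit of classical quantiles of convolutions with fixed
reference distributions. For risk measures that are finite on all distributions, one
reference distribution suffices, up to the choice of a point in the quantile interval.
For bounded losses we obtain an explicit formula, which is exact whenever the support
is connected. We then prove that the elicitable risk measures are precisely the
shortfalls whose loss function changes sign strictly and is strictly increasing on at
least one half-line. Finally, we list all positively homogeneous risk measures with the
CxLS property. They form three parametric families.

\smallskip
\noindent{\em JEL Classification:} C02 $\cdotp$ D81 $\cdotp$ G32

\noindent{\em Mathematics Subject Classification (MSC2020):} 91G70 $\cdotp$ 62C05
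$\cdotp$ 26E60

\noindent{\em Keywords:} CxLS $\cdotp$ elicitability $\cdotp$ shortfall risk
$\cdotp$ Lambda-quantiles $\cdotp$ positive homogeneity
\end{abstract}

\maketitle

\section{Introduction}

A functional $\rho$ of probability distributions has \emph{convex level sets}, or the
CxLS property, if
\[
\rho(F)=\rho(H)\quad\implies\quad\rho\big(\lambda F+(1-\lambda)H\big)=\rho(F),
\qquad\lambda\in(0,1).
\]
Among monetary risk measures, that is, monotone and cash-additive functionals, the
standard examples are the shortfalls of \cite{FS02},
\begin{equation}\label{eq:shortfall}
\rho_\ell(F)=\inf\Big\{m\in\R\;\Big|\;\int\ell(x-m)\,dF(x)\le0\Big\},
\end{equation}
where $\ell$ is increasing. They include the mean, Value at Risk, expectiles and
entropic risk measures. There are other examples. If $s$ and $t$ are the smallest and
the largest point of the support of $F$, and $\bar x$ is its mean, then
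\begin{equation}\label{eq:example}
\rho(F)=\begin{cases}
\operatorname{median}\{t-1,\ \bar x,\ s+1\}&\text{if }t-s\le2,\\
(s+t)/2&\text{if }t-s>2,
\end{cases}
\end{equation}
is a monetary risk measure with the CxLS property. It weighs small deviations by their
probabilities, whereas a large deviation prevails over all smaller ones however
unlikely it is. We shall see that this mechanism is typical.

The CxLS property matters for at least three reasons. It is necessary for elicitability,
hence for ranking risk forecasts by a scoring function \citep{O85,G11}. It is the static
trace of weak dynamic consistency \citep{W06}. In decision theory it is the
betweenness axiom \citep{D86,C89}.

The question of which monetary risk measures have this property, and which of them are
elicitable, goes back to \cite{W06}. He obtained a shortfall representation when the
acceptance set is weakly closed and some sure position remains acceptable after any
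given loss is mixed in with a small enough probability. \cite{BB15} derived such a
representation from elicitability by a sufficiently regular score. \cite{Z16} treated
coherent risk measures, and \cite{DBBZ16} removed Weber's side conditions for
\emph{convex} ones. Distortion risk measures were settled by \cite{KP16} and
\cite{WZ15}, and signed Choquet integrals by \cite{WW20}; tail risk measures were studied by
\cite{LW21}. Without cash additivity, related representations rest on continuity or
Archimedean assumptions; see \cite{P82}, \cite{D86} and \cite{SPWZ14}. None of these
results covers \eqref{eq:example}. To our knowledge the question has remained open for
general monetary risk measures, and even for positively homogeneous ones.

Some of our results parallel the analysis of Lambda-quantiles
$\inf\{x\mid F(x)\ge\La(x)\}$ by \cite{BL26}. They simplify the functional parameter
$\La$ by mixing $F$ with a \emph{fixed reference distribution}, extending an earlier
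observation that a decreasing $\La$ can be made constant in this way. They also recover
$\La$ from two-point distributions, and they turn covariance of the functional into
invariance of its parameter. Lambda-quantiles are in general not cash additive, so
their results do not apply to our question. Our representations resemble theirs, with mixing
replaced by convolution, which commutes with translations, and we adapt their last two
ideas in Proposition~\ref{prop:two} and Section~\ref{sec:cov}.

We obtain four results. First, a monetary risk measure has the CxLS property if and only
if it is a pointwise limit of functionals $F\mapsto Q_\alpha(F*G)$. In particular,
Osband's necessary condition describes exactly the closure of the elicitable risk
measures.

Second, we make the limits explicit. On compactly supported distributions they are
shortfalls for a \emph{graded loss}, in which only the deviations of highest rank count.
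If the risk measure is finite on all distributions, it is an $\alpha$-quantile of $F*G$
for a single pair $(\alpha,G)$. As with ordinary quantiles, these formulae have a left and
a right version, and the risk measure lies between them. The two versions can differ
only when the support of $F$ has a gap or, in the second case, is not all of $\R$.

Third, we characterise elicitability without any regularity assumption on the score
beyond integrability. Continuity in mixtures turns out to be a consequence of
elicitability.

Fourth, we list the positively homogeneous risk measures with the CxLS property, with no
ambiguity left at the gaps. Besides power shortfalls and weighted midranges, there is a
three-parameter family of quantiles in which ties are broken by power means. Apart from
some limiting cases, this family appears to be new.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:conv} proves the
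approximation theorem. Section~\ref{sec:ident} constructs the graded loss.
Section~\ref{sec:weak} specialises to risk measures that are lower semicontinuous or
finite on all distributions. Sections~\ref{sec:elic} and~\ref{sec:cov} deal with
elicitability and positive homogeneity. Section~\ref{sec:concl} closes with a summary in
Table~\ref{tab:summary}.

\section{Preliminaries and basic facts}\label{sec:prelim}

Let $\M$ be the set of distributions on $\R$, identified with their distribution
functions. Its subsets $\M_c$ and $\M_f$ consist of those with compact and with finite
support, and $\min F$, $\max F$ are the extreme points of the support. We write
$F\oplus m$ and $F\ominus m$ for the translates of $F$ by $m$ and $-m$, and $F\preceq H$
if $F(x)\ge H(x)$ for all $x$. The left and right quantiles are
$Q^-_\alpha(F)=\inf\{F\ge\alpha\}$ and $Q^+_\alpha(F)=\inf\{F>\alpha\}$; we drop the sign
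if they agree. Monotonicity is meant in the weak sense unless it is called strict.

\begin{definition}[Risk measures and elicitability]
Let $\D\in\{\M_c,\M\}$. A \emph{risk measure} on $\D$ is a map $\rho\colon\D\to\R$ that
is increasing for $\preceq$ and satisfies $\rho(F\oplus m)=\rho(F)+m$ and
$\rho(\delta_0)=0$. It is \emph{elicitable} if there is $S\colon\R^2\to\R$ such that, for
every $F\in\D$, all functions $S(x,\cdot)$ are $F$-integrable and $\rho(F)$ is the unique
minimiser of $x\mapsto\int S(x,y)\,dF(y)$.
\end{definition}

This is the notion of elicitability used by \cite{FZ16}. It implies the CxLS property
because expected scores are affine in $F$.

Rounding $F\in\M_c$ up to the grid $\eps\mathbb Z$ gives $F^\eps\in\M_f$ with
$F\preceq F^\eps\preceq F\oplus\eps$. Hence a monotone, cash-additive functional on
$\M_f$ has exactly one such extension to $\M_c$, namely
$\rho(F)=\lim_{\eps\downarrow0}\rho(F^\eps)$. Note that rounding commutes with mixing.

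\begin{lemma}[Betweenness]\label{lem:between}
A risk measure has the CxLS property if and only if, for all $F,H\in\D$ and
$\lambda\in(0,1)$,
\begin{equation}\label{eq:between}
\rho(F)\wedge\rho(H)\le\rho\big(\lambda F+(1-\lambda)H\big)\le\rho(F)\vee\rho(H).
\end{equation}
\end{lemma}
\begin{proof}
Only necessity needs an argument. If $d:=\rho(H)-\rho(F)\ge0$, then
\[
\lambda F+(1-\lambda)(H\ominus d)\preceq\lambda F+(1-\lambda)H
\preceq\lambda(F\oplus d)+(1-\lambda)H.
\]
By the CxLS property, the outer terms have risk $\rho(F)$ and $\rho(H)$.
\end{proof}

We call $\ell\colon\R\to\R$ a \emph{strict loss} if it is increasing,
$\sgn\ell(x)=\sgn x$ for all $x$, and $\ell$ is strictly increasing on at least one of
the half-lines $(-\infty,0)$ and $(0,\infty)$.

\begin{lemma}[Strict losses]\label{lem:strict}
Let $\ell$ be a strict loss, bounded if $\D=\M$. For $F\in\D$, the function
$e(m):=\int\ell(x-m)\,dF(x)$ is positive for $m<\rho_\ell(F)$ and negative for
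$m>\rho_\ell(F)$. Moreover, $\rho_\ell$ is an elicitable risk measure on $\D$.
\end{lemma}
\begin{proof}
The function $e$ is decreasing and takes both signs. Suppose $e(m_1)=e(m_2)=0$ with
$m_1<m_2$. Then $\ell(x-m_1)=\ell(x-m_2)$ for $F$-almost all $x$. For these $x$, the point
$x-m_1$ lies in an open half-line on which $\ell$ is not strictly increasing. There is at
most one such half-line, so $e(m_1)\ne0$, a contradiction. This proves the first claim.
The axioms of a risk measure are immediate. Finally, by Fubini's theorem
$S(x,y)=-\int_0^x\ell(y-m)\,dm$ has expectation $-\int_0^xe(m)\,dm$, which is uniquely
minimised at $\rho_\ell(F)$.
\end{proof}

\section{Convolution representations}\label{sec:conv}

Let $\mathcal L$ be the set of bounded, continuous, strictly increasing functions $\ell$
with $\ell(0)=0$. For $\ell\in\mathcal L$ put
\begin{equation}\label{eq:G}
G(z)=\frac{\ell(\infty)-\ell(-z)}{\ell(\infty)-\ell(-\infty)},\qquad
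\alpha=\frac{\ell(\infty)}{\ell(\infty)-\ell(-\infty)}.
\end{equation}
Then $\alpha-(F*G)(m)$ is a positive multiple of $\int\ell(x-m)\,dF(x)$, and therefore
\[
\rho_\ell(F)=Q_\alpha(F*G),\qquad F\in\M.
\]
This identity is familiar from smoothed quantile regression \citep{FGH21}, and we call
these functionals \emph{smoothed quantiles}. The next lemma produces reference
distributions from the CxLS property.

\begin{lemma}[Separation]\label{lem:sep}
Let $\rho$ be a risk measure on $\D$ with the CxLS property, and suppose that
$\rho(F_i)\le0<\rho(H_i)$ for $i=1,\dots,n$. Then there is a bounded, continuous, strictly
increasing $\psi$ with $\int\psi\,dF_i<0<\int\psi\,dH_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $F$ be a mixture of the $F_i$ and $H$ a mixture of the $H_i$. By \eqref{eq:between},
$\rho(F)\le0<\rho(H)$, so $H\preceq F$ fails and $F(x)>H(x)$ for some $x$. This is an open
condition on the mixing weights. By compactness, finitely many points $x_1,\dots,x_q$
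serve for all pairs $(F,H)$.

The vectors $(F(x_l)-H(x_l))_{l\le q}$ thus form a compact convex set disjoint from
$(-\infty,0]^q$. Strict separation gives $w_1,\dots,w_q\ge0$ such that
$f=\sum_lw_l\ind_{(x_l,\infty)}$ satisfies $\max_i\int f\,dF_i<\min_i\int f\,dH_i$. This
inequality survives if each indicator is replaced by a steep continuous ramp starting
at $x_l$ and a small positive multiple of $\arctan$ is added. Subtracting a constant
yields $\psi$.
\end{proof}

To obtain a \emph{sequence} of approximations we need the following fact, which reflects
the lexicographic structure of complementary convex sets \citep{MS88}.

\begin{lemma}[Countable generation]\label{lem:count}
If a polytope $P$ is the disjoint union of convex sets $A$ and $B$, then each of them is
the convex hull of a countable set.
\end{lemma}
\begin{proof}
We use induction on $\dim P$. The claim is clear if $A$ or $B$ is empty, which includes
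the case $\dim P=0$. Otherwise there is an affine $f$, not identically zero on $P$, with
$f\le0$ on $A$ and $f\ge0$ on $B$. Then $A$ is the union of the polytopes
$P\cap\{f\le-1/k\}$, $k\in\mathbb N$, and of $A\cap\{f=0\}$. The latter set is handled by
the induction hypothesis for $P\cap\{f=0\}$. The same applies to $B$.
\end{proof}

\begin{theorem}[Characterisation of the CxLS property]\label{thm:main}
For a risk measure $\rho$ on $\D\in\{\M_c,\M\}$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\rho$ has the CxLS property.
\item $\rho$ is in the pointwise closure of the smoothed quantiles.
\item $\rho$ is in the pointwise closure of the elicitable risk measures.
\end{enumerate}
If $\D=\M_c$, they hold if and only if there is a sequence $(\ell_n)\subseteq\mathcal L$
such that $\rho_{\ell_n}(F)\to\rho(F)$ for every $F\in\M_c$.
\end{theorem}
\begin{proof}
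Lemma~\ref{lem:strict} shows that (b) implies (c). Since \eqref{eq:between} passes to
pointwise limits, (c) implies (a).

(a) implies (b): For $\psi$ as in Lemma~\ref{lem:sep}, $\rho_\psi(F)$ is the unique root
of $m\mapsto\int\psi(x-m)\,dF(x)$. Translating $\psi$ so that it vanishes at $0$ shows
that $\rho_\psi-\rho_\psi(\delta_0)$ is a smoothed quantile. Now take $\eps>0$ and
$F_1=\delta_0,F_2,\dots,F_n\in\D$. Apply Lemma~\ref{lem:sep} to the distributions
$F_i\ominus\rho(F_i)$ and $F_i\ominus(\rho(F_i)-\eps)$. It gives
$\rho(F_i)-\eps<\rho_\psi(F_i)<\rho(F_i)$ for all $i$. Hence
$\rho_\psi-\rho_\psi(\delta_0)$ is within $\eps$ of $\rho$ at every $F_i$.

It remains to derive the sequential statement from (a). For each finite
$E\subset\mathbb Q$, the sets $\{\rho\le0\}$ and $\{\rho>0\}$ split the simplex of
distributions on $E$ into two convex parts. By Lemma~\ref{lem:count} there are sequences
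$(F_i)\subseteq\{\rho\le0\}$ and $(H_i)\subseteq\{\rho>0\}$ such that every element of
$\M_f$ with rational atoms is a finite mixture of the $F_i$ if its risk is at most $0$,
and of the $H_i$ otherwise. Let $\psi_n$ separate the first $n$ terms of these sequences.

If $F\in\M_c$ and $m>\rho(F)$, round $F\ominus m$ up to a rational grid of mesh less than
$m-\rho(F)$. The result is a finite mixture of the $F_i$. Consequently
$\int\psi_n(x-m)\,dF(x)<0$, that is, $\rho_{\psi_n}(F)<m$, for all large $n$. Rounding
down treats $m<\rho(F)$. Thus $\rho_{\psi_n}\to\rho$ pointwise, and in particular
$\rho_{\psi_n}(\delta_0)\to0$.
\end{proof}

From now on, whenever $\rho$ has the CxLS property on $\M_c$, we fix such a sequence
$(\ell_n)$ and a free ultrafilter on $\mathbb N$. A statement holds for \emph{most $n$} if it
holds on a member of the ultrafilter, and $\lim_n$ denotes the limit along it, which
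always exists in $[-\infty,\infty]$. All we shall use is that
\begin{equation}\label{eq:sign}
\rho(F)\ne0\quad\implies\quad\sgn\int\ell_n\,dF=\sgn\rho(F)\ \text{ for most }n.
\end{equation}
This is unaffected if each $\ell_n$ is multiplied by a positive constant.

\section{Identification and reconstruction of the loss}\label{sec:ident}

The values $\ell_n(x)$ may have different orders of magnitude at different points $x$. We
record the order and the leading coefficient separately, in the spirit of the
lexicographic utilities of \cite{H54}.

\begin{definition}[Graded loss]
A \emph{graded loss} is a pair of functions $r,\ell\colon\R\to\R$ such that the
\emph{rank} $r$ is decreasing on $(-\infty,0]$ and increasing on $[0,\infty)$,
$\sgn\ell(x)=\sgn x$ for all $x$, and $\ell$ is increasing on each level set of $r$. For
$F\in\M_f$, let $k(F)$ be the largest rank of an atom of $F$, and call the atoms of this
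rank \emph{leading}. We set
\begin{gather*}
\Theta(F):=\int_{\{r=k(F)\}}\ell\,dF,\\
\rho^-(F):=\inf\{m\mid\Theta(F\ominus m)\le0\},\qquad
\rho^+(F):=\inf\{m\mid\Theta(F\ominus m)<0\}.
\end{gather*}
\end{definition}

A constant rank gives an ordinary shortfall. The choice $r(x)=|x|\vee1$ and $\ell(x)=x$
gives \eqref{eq:example}. For $F\in\M_c$, let $\operatorname{gap}(F)$ be the largest length
of a bounded component of the complement of its support, and $0$ if there is none.

\begin{proposition}[Graded shortfalls]\label{prop:graded}
For every graded loss, $\sgn\Theta$ is increasing for $\preceq$, and $\rho^\pm$ extend to
risk measures on $\M_c$ with the CxLS property. Moreover,
\begin{equation}\label{eq:gap}
0\le\rho^+(F)-\rho^-(F)\le\operatorname{gap}(F),\qquad F\in\M_c.
\end{equation}
\end{proposition}
\begin{proof}
Observe that $\ell^k:=\ell\ind_{\{r=k\}}$ is increasing on the interval $\{r\le k\}$. Let
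$F\preceq H$ in $\M_f$. If $k(F)=k(H)$, it follows that $\Theta(F)\le\Theta(H)$. If
$k(F)>k(H)$, all leading atoms of $F$ are negative, because $\max F\le\max H$; so
$\Theta(F)<0$. Likewise, $k(F)<k(H)$ forces $\Theta(H)>0$. Hence $\sgn\Theta$ is
increasing. It follows that $\rho^\pm$ are monotone and cash additive, with values in
$[\min F,\max F]$. Next,
\[
\Theta\big(\lambda F+(1-\lambda)H\big)
=\lambda\Theta(F)\ind_{\{k(F)\ge k(H)\}}+(1-\lambda)\Theta(H)\ind_{\{k(H)\ge k(F)\}},
\]
and the sign of this number lies between those of $\Theta(F)$ and $\Theta(H)$. Thus
$\rho^\pm$ satisfy \eqref{eq:between} on $\M_f$ and, by rounding, on $\M_c$.

As $\operatorname{gap}(F^\eps)\le\operatorname{gap}(F)+\eps$, it suffices to prove
\eqref{eq:gap} for $F$ with atoms $x_1<\dots<x_q$. Suppose $I:=(\rho^-(F),\rho^+(F))$ is
nonempty. For $m\in I$ we have $x_1<m<x_q$ and $\Theta(F\ominus m)=0$, so there are leading
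atoms of both signs and $r(x_1-m)=r(x_q-m)$. The left-hand side increases in $m$ and the
right-hand side decreases, so both equal a constant $k$. The functions
$m\mapsto\ell^k(x_i-m)$ decrease on $I$ and a positive combination of them vanishes.
Hence $\ell^k$ is constant on each interval $x_i-I$. If $\operatorname{gap}(F)<|I|$,
consecutive intervals overlap and all these constants agree. This is impossible, since
the first is negative and the last is positive.
\end{proof}

\begin{theorem}[Representation by a graded loss]\label{thm:graded}
Let $\rho$ be a risk measure on $\M_c$ with the CxLS property. Then there is a graded loss
with $\rho^-\le\rho\le\rho^+$. In particular, $\rho(F)=\rho^-(F)=\rho^+(F)$ whenever the
support of $F$ is connected.
\end{theorem}
\begin{proof}
For $x,y\ne0$ write $x\trianglelefteq y$ if $\lim_n|\ell_n(x)/\ell_n(y)|<\infty$. This is a
total preorder, and we denote its strict part by $\vartriangleleft$. If $x$ lies between
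$0$ and $y$, then $x\trianglelefteq y$. With $\gamma$ the standard normal law, set $r(0)=0$ and
\[
r(x):=\gamma\{z\mid z\trianglelefteq x\}+\gamma\{z\mid z\vartriangleleft x\}>0,\qquad x\ne0.
\]
The function $r$ is increasing for $\trianglelefteq$, so it has the shape required of a rank.

If $x\vartriangleleft y$ and $r(x)=r(y)$, then
$\{z\mid x\trianglelefteq z\trianglelefteq y\}$ is $\gamma$-null. It therefore cannot
contain two points of the same sign, as it would contain the segment between them.
Consequently, each nonempty level set of $r$ in $\R\setminus\{0\}$ is either one
equivalence class or a pair of inequivalent points of opposite signs. We call such pairs
\emph{exceptional}. On a level set of the first kind, fix a point $x_0$ and put
$\ell(x)=\lim_n\ell_n(x)/|\ell_n(x_0)|$. Elsewhere put $\ell=\sgn$. Then $(r,\ell)$ is a
graded loss.

Let $F\in\M_f$. If the leading atoms of $F\ominus m$ form an exceptional pair, they are
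$\min F-m$ and $\max F-m$. This happens for at most one $m$: were it so for $m<m'$, then
\[
r(\min F-m)\le r(\min F-m')=r(\max F-m')\le r(\max F-m)=r(\min F-m),
\]
and the level set would have four points. For any other $m$ with $\Theta(F\ominus m)\ne0$,
pick a leading atom $y$ of $F\ominus m$. Then
$\lim_n\int\ell_n\,d(F\ominus m)/|\ell_n(y)|$ is a positive multiple of
$\Theta(F\ominus m)$. By \eqref{eq:sign}, with at most one exception,
$m>\rho^+(F)$ implies $\rho(F)\le m$ and $m<\rho^-(F)$ implies $\rho(F)\ge m$. So
$\rho^-\le\rho\le\rho^+$ on $\M_f$, and hence on $\M_c$. The last claim follows from
\eqref{eq:gap}.
\end{proof}

We shall mostly use the theorem in the form
\begin{equation}\label{eq:lead}
\Theta(F)<0\implies\rho(F)\le0,\qquad\Theta(F)>0\implies\rho(F)\ge0,\qquad F\in\M_f.
\end{equation}

The graded loss encodes a functional probability level. For $a,b>0$ let
\[
\La(a,b):=\begin{cases}1&\text{if }r(b)>r(-a),\\
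\ell(b)/\big(\ell(b)-\ell(-a)\big)&\text{if }r(b)=r(-a),\\
0&\text{if }r(b)<r(-a).\end{cases}
\]
For $q\in(0,1)$, the sign of $\Theta(q\delta_{-a}+(1-q)\delta_b)$ is that of $\La(a,b)-q$.
Thus, on distributions with two given atoms $s<t$, the functionals $\rho^\pm$ are the left
and right Lambda-quantiles for the decreasing level $x\mapsto\La(x-s,t-x)$, extended by $1$
on $(-\infty,s]$ and by $0$ on $[t,\infty)$. As in \cite[Section~3]{BL26}, two-point
distributions identify the functional, here up to the gaps.

\begin{proposition}[Identification from two-point distributions]\label{prop:two}
If two risk measures $\rho,\tilde\rho$ on $\M_c$ have the CxLS property and agree on all
two-point distributions, then $|\rho(F)-\tilde\rho(F)|\le\operatorname{gap}(F)$ for every
$F\in\M_c$.
\end{proposition}
\begin{proof}
Take the graded loss of $\rho$. By \eqref{eq:gap} and symmetry, it suffices to show that
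$\Theta(F)<0$ implies $\tilde\rho(F)\le0$ for $F\in\M_f$. Let $f_x$ be the mass of $F$ at
$x$, and let $N$ be the sum of $f_x|\ell(x)|$ over the negative leading atoms. As
$\Theta(F)<0$, we can attach weights $\theta_y>0$ to the atoms $y\ge0$ so that
$\sum_y\theta_y\le1$, and $\theta_yN>f_y\ell(y)$ if $y$ is leading. For each such $y$ and
each negative leading atom $x$, consider
\[
f_x\Big(\theta_y\delta_x+\frac{|\ell(x)|}{N}f_y\delta_y\Big).
\]
After normalisation this measure has $\Theta<0$, hence $\tilde\rho=\rho\le0$. The sum of
all these measures differs from $F$ by a nonnegative measure on $(-\infty,0)$. Now apply
\eqref{eq:between}.
\end{proof}

\section{Weak semicontinuity and finiteness}\label{sec:weak}

A risk measure on $\M_c$ has the \emph{Fatou property} if it is lower semicontinuous along
weakly convergent sequences supported in a common compact set. This is automatic for
convex risk measures \citep{JST06}. The next result therefore extends the shortfall
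representation of \cite{DBBZ16} beyond convexity, and it needs no condition on small
probabilities as in \cite{W06}.

\begin{theorem}[The Fatou property]\label{thm:fatou}
A risk measure on $\M_c$ has the CxLS and the Fatou property if and only if it is given by
\eqref{eq:shortfall} for an increasing function $\psi\colon\R\to(-\infty,\infty]$ with
$\{\psi>0\}=(0,\infty)$.
\end{theorem}
\begin{proof}
For such $\psi$, monotone convergence shows that $\rho_\psi(F)\le m$ if and only if
$\int\psi((x-m)-)\,dF(x)\le0$. The integrand is lower semicontinuous and locally bounded
below, which gives the Fatou property. Both this inequality and its negation are
preserved by mixing, which gives the CxLS property.

Conversely, take the graded loss of $\rho$. If $r(-a)>r(b)$ for some $a,b>0$, then
$\rho(q\delta_{-a}+(1-q)\delta_b)\le0$ for all $q>0$, and the Fatou property gives $b\le0$.
So $r(-a)\le r(b)$ for all $a,b>0$. If equality never holds, then $\rho(F)=\max F$ and we
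take $\psi=\infty$ on $(0,\infty)$ and $\psi=0$ elsewhere. Otherwise let $k=r(-a)=r(b)$ for
some $a,b>0$. Put $\psi=0$, $\ell$ and $\infty$ on the sets $\{r<k\}$, $\{r=k\}$ and
$\{r>k\}$, respectively. This function has the stated form. Let $F\in\M_f$. If
$\int\psi\,dF>0$, then $\Theta(F)>0$ and $\rho(F)\ge0$. If $\int\psi\,dF\le0$, then
$\Theta((1-q)F+q\delta_{-a})<0$ for all $q>0$, and the Fatou property yields $\rho(F)\le0$.
Hence $\rho=\rho_\psi$.
\end{proof}

We now pass to the domain $\M$, which imposes no restriction on the tails. Here no limit is
needed, and we obtain a cash-additive counterpart of the mixture representation of
Lambda-quantiles.

\begin{theorem}[A single reference distribution]\label{thm:full}
Let $\rho$ be a risk measure on $\M$ with the CxLS property. Then there are
$\alpha\in(0,1)$ and $G\in\M$ such that
\[
Q^-_\alpha(F*G)\le\rho(F)\le Q^+_\alpha(F*G),\qquad F\in\M.
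\]
Conversely, for all $\alpha\in(0,1)$ and $G\in\M$, both bounds are, up to an additive
constant, risk measures on $\M$ with the CxLS property.
\end{theorem}
\begin{proof}
The converse holds because $F\mapsto F*G$ preserves mixtures, translations and the order
$\preceq$. The direct statement takes three steps.

\textsc{Step 1.} There are $\eps\in(0,1)$ and $a>0$ such that
\begin{equation}\label{eq:uniform}
\rho\big((1-\eps)\delta_{-a}+\eps H\big)<0<\rho\big((1-\eps)\delta_a+\eps H\big),
\qquad H\in\M.
\end{equation}
Indeed, suppose that for each $j\ge1$ there is $H_j$ with
$\rho((1-2^{-j})\delta_0+2^{-j}H_j)\ge j$. By monotonicity we may take $H_j$ on
$[0,\infty)$. Then $\sum_j2^{-j}H_j$ dominates all these mixtures and cannot have finite
risk. So $H\mapsto\rho((1-\eps)\delta_0+\eps H)$ is bounded above for all small $\eps$,
and likewise below. Cash additivity gives \eqref{eq:uniform}.

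Take the graded loss of the restriction of $\rho$ to $\M_c$. Applying \eqref{eq:uniform} and
\eqref{eq:lead} to point masses $H$, we see that $k:=r(a)=r(-a)$ is the maximum of $r$, and
that the increasing function $\psi:=\ell\ind_{\{r=k\}}$ satisfies
$\eps|\psi|\le|\ell(-a)|\vee\ell(a)$. Also, $\psi(-a)<0<\psi(a)$.

\textsc{Step 2.} We claim that
\begin{equation}\label{eq:psi}
\int\psi\,dF<0\implies\rho(F)\le0,\qquad\int\psi\,dF>0\implies\rho(F)\ge0,\qquad F\in\M.
\end{equation}
For $F\in\M_f$ this is contained in \eqref{eq:lead}. By symmetry it is enough to rule out
that $\int\psi\,dF<0$ and $\rho(F)>\beta>0$. For $K\in\beta\mathbb N$, form $F_K$ by
moving the mass below $-K$ to $-K$ and rounding the mass in $[-K,K]$ down to $\beta\mathbb Z$.
Then $F\ominus\beta\preceq F_K$, so $\rho(F_K)>0$. Write $F_K=\mu_K+\eta_KH_K$, where
$\mu_K$ is the restriction of $F_K$ to $[-K,K]$, $H_K\in\M$ and $\eta_K\to0$. Since $\psi$
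is bounded and increasing, $\limsup_K\int\psi\,d\mu_K<0$.

We absorb the tail $H_K$ by mixing with the fixed distribution
$N:=(1-\eps)\delta_a+\eps\delta_{-a}$, which has positive risk by \eqref{eq:uniform}. With
$t_K:=\eta_K(1-\eps)/\eps^2$,
\[
F_K+t_KN=\big[\mu_K+t_K(1-\eps)\delta_a\big]
+\frac{\eta_K}{\eps}\big[(1-\eps)\delta_{-a}+\eps H_K\big].
\]
For large $K$, the first bracket is finitely supported and gives $\psi$ a negative
integral. After normalisation, the right-hand side is thus a mixture of distributions with
$\rho\le0$, while the left-hand side is a mixture of distributions with $\rho>0$. This
contradicts \eqref{eq:between}.

\textsc{Step 3.} Define $G$ and $\alpha$ by \eqref{eq:G}, with the left-continuous version
of $\psi$ in place of $\ell$. Then $G\in\M$, and $\alpha-(F*G)(m)$ is a positive multiple
of $\int\psi((x-m)-)\,dF(x)$. It follows that $\int\psi(x-m)\,dF(x)$ is positive for
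$m<Q_\alpha^-(F*G)$ and negative for $m>Q_\alpha^+(F*G)$. Now use \eqref{eq:psi}.
\end{proof}

\section{Elicitability}\label{sec:elic}

Call $\rho$ \emph{mixture continuous} if $\lambda\mapsto\rho((1-\lambda)F_0+\lambda F_1)$
is continuous on $[0,1]$ for all $F_0,F_1$ in its domain.

\begin{theorem}[Characterisation of elicitability]\label{thm:elic}
For a risk measure $\rho$ on $\M_c$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\rho$ is elicitable.
\item $\rho$ has the CxLS property and is mixture continuous.
\item $\rho=\rho_\ell$ for a strict loss $\ell$.
\end{enumerate}
A risk measure on $\M$ is elicitable if and only if it equals $\rho_\ell$ for a bounded
strict loss $\ell$.
\end{theorem}
\begin{proof}
(a) implies (b): Let $S$ elicit $\rho$. Each $S(x,\cdot)$ is bounded on compact sets, for if
$(y_j)$ were bounded with $|S(x,y_j)|\ge2^j$, it would not be integrable under
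$\sum_j2^{-j}\delta_{y_j}$. Put $F_\lambda=(1-\lambda)F_0+\lambda F_1$ and suppose that
continuity fails at $\lambda$. Then there are $\lambda_j\to\lambda$ and
$c\ne\rho(F_\lambda)$ such that $c$ lies between $\rho(F_\lambda)$ and
$\rho(F_{\lambda_j})$ for all $j$.

Let $C_t$, $t\in[0,1]$, be the distribution with quantile function
$u\mapsto(1-t)Q^-_u(F_0)+tQ^-_u(F_1)$. With $\eta_j=|\lambda_j-\lambda|$ and a suitable
measure $\mu_j\ge0$, the path $t\mapsto\mu_j+\eta_jC_t$ has endpoints $F_\lambda$ and
$F_{\lambda_j}$. Along it $\rho$ is Lipschitz, by monotonicity and cash additivity. So the
path contains some $H_j$ with $\rho(H_j)=c$, and
\[
\int S(c,y)\,dH_j(y)\le\int S\big(\rho(F_\lambda),y\big)\,dH_j(y).
\]
The $H_j$ are supported in a common compact set and converge to $F_\lambda$ in total
variation. The inequality therefore holds for $F_\lambda$, contradicting uniqueness of the
minimiser.

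(b) implies (c): Take the graded loss of $\rho$. For $a,b>0$, the risk of
$q\delta_{-a}+(1-q)\delta_b$ is negative for $q$ near $1$ and positive for $q$ near $0$. By
\eqref{eq:lead}, $0<\La(a,b)<1$. So $r$ is constant on $\R\setminus\{0\}$, the function
$\ell$ is increasing, and $\Theta(F)=\int\ell\,dF$.

Suppose $\ell$ is constant on a nondegenerate interval in each open half-line. Then there
are $\beta\in(0,1)$ and a two-point distribution $B$ with $\Theta(B\ominus m)=0$ for
$|m|\le\beta$. By \eqref{eq:lead}, for all $\lambda\in(0,1)$,
\[
\rho\big((1-\lambda)B+\lambda\delta_1\big)\ge\beta\qquad\text{and}\qquad
\rho\big((1-\lambda)B+\lambda\delta_{-1}\big)\le-\beta.
\]
This contradicts mixture continuity at $\lambda=0$. Hence $\ell$ is a strict loss, and
$\rho^-=\rho^+=\rho_\ell$ by Lemma~\ref{lem:strict}.

Lemma~\ref{lem:strict} also shows that (c) implies (a), and it gives sufficiency on $\M$.
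Finally, let $\rho$ be elicitable on $\M$. The argument above applies to its restriction to
$\M_c$, so the bounded function $\psi$ in \eqref{eq:psi} is the strict loss $\ell$. By
\eqref{eq:psi} and Lemma~\ref{lem:strict}, $\rho=\rho_\ell$ on $\M$.
\end{proof}

The score in Lemma~\ref{lem:strict} is convex in the forecast. Thus a monetary risk measure
that can be elicited at all can be elicited by a convex score.

\section{Covariance under dilations}\label{sec:cov}

A risk measure is \emph{positively homogeneous} if it commutes with the maps
$x\mapsto\kappa x$, $\kappa>0$. In the terminology of \cite[Section~8]{BL26}, its ordinal
covariance group then contains all increasing affine maps. We shall convert this
covariance into an invariance of the losses $\ell_n$.

For $Y$ with distribution $\nu\in\M_c$, let $K_p(\nu)=\frac1p\log\E[e^{pY}]$. For
$p=-\infty,0,\infty$ this is read as $\min\nu$, $\E[Y]$, $\max\nu$. The power mean of $e^Y$
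is $M_p(e^Y)=\exp K_p(\nu)$.

\begin{definition}[Quantiles with power-mean tie-breaking]
Let $\alpha\in(0,1)$, $p\in[-\infty,\infty]$ and $c\in[0,\infty]$. Let $X$ have distribution
$F\in\M_c$. On the possibly empty interval $I_F:=(Q^-_\alpha(F),Q^+_\alpha(F))$ define the
strictly decreasing function
\[
h_F(m):=\frac{M_p(X-m\mid X>m)}{M_p(m-X\mid X<m)},
\]
and set $Q_{\alpha,p,c}(F):=\sup\big(\{Q^-_\alpha(F)\}\cup\{m\in I_F\mid h_F(m)>c\}\big)$.
\end{definition}

The values $c=\infty$ and $c=0$ give $Q_\alpha^-$ and $Q_\alpha^+$. For $p=-\infty$ we obtain
their convex combinations, which appear in \cite{KP16}.

\begin{theorem}[Positively homogeneous risk measures]\label{thm:hom}
The positively homogeneous risk measures on $\M_c$ with the CxLS property are exactly the
following:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\rho_\ell$ with $\ell(x)=(x^+)^p-c\,(x^-)^p$, where $p,c\in(0,\infty)$;
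\item $F\mapsto\theta\max F+(1-\theta)\min F$, where $\theta\in[0,1]$;
\item $Q_{\alpha,p,c}$, where $\alpha\in(0,1)$, $p\in[-\infty,\infty]$ and $c\in[0,\infty]$.
\end{enumerate}
\end{theorem}

The proof uses a limiting form of the theorem of \cite{N30} on translation-equivariant
quasi-arithmetic means.

\begin{lemma}[Limits of quasi-arithmetic means]\label{lem:nagumo}
Let $v_n\colon\R\to\R$ be continuous and strictly increasing, and let
$\varphi(\nu):=\lim_nv_n^{-1}\big(\int v_n\,d\nu\big)$ for $\nu\in\M_f$. If $\varphi$ is cash
additive, then $\varphi=K_p$ for some $p\in[-\infty,\infty]$.
\end{lemma}
\begin{proof}
Note that $\varphi$ is monotone, and that for all $\nu\in\M_f$, $y\in\R$ and $\eps>0$,
\begin{equation}\label{eq:mean}
v_n(y+\varphi(\nu)-\eps)<\int v_n(y+x)\,d\nu(x)<v_n(y+\varphi(\nu)+\eps)
\quad\text{for most }n.
\end{equation}

\textsc{Case 1:} $\varphi(\nu_0)=0$ for some $\nu_0$ with exactly two atoms $-a<0<b$. After
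increasing affine transformations we may assume $v_n(0)=0$ and $v_n(a+b)=1$. Let
$v=\lim_nv_n$ and $\eps=(a\wedge b)/2$. If $v$ is finite on an interval $[s,t]$ of length at
least $a+b$, then \eqref{eq:mean} for $\nu_0$, with $y=t-\eps$ and $y=s+\eps$, shows that it is
finite on $[s-\eps,t+\eps]$. So $v$ is finite everywhere, increasing and nonconstant.

By \eqref{eq:mean}, for each $\nu\in\M_f$ we have $\int v(y+x)\,d\nu(x)=v(y+\varphi(\nu))$
for almost every $y$. A mollification $g$ of $v$ satisfies this identity for every $y$. With
$\varphi_t:=\varphi(\frac12\delta_{-t}+\frac12\delta_t)\in[-t,t]$ we get
\[
g(y+\varphi_t)-g(y)=\tfrac12g''(y)t^2+o(t^2),\qquad t\downarrow0.
\]
Using a point where $g'>0$, we find $\varphi_t=\frac12pt^2+o(t^2)$ for some $p\in\R$. Hence
$g''=pg'$ everywhere, and $\varphi=K_p$.

\textsc{Case 2:} $\varphi$ maps every two-point distribution to one of its atoms. The
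continuous function $t\mapsto\varphi(\frac12\delta_0+\frac12\delta_t)/t$ on $(0,\infty)$ is
then identically $0$ or identically $1$. By symmetry assume the latter. For $s<t'<t$,
\eqref{eq:mean} gives $v_n(t)-v_n(s)>2(v_n(t')-v_n(s))$ for most $n$. Iterating along finer and
finer partitions of $[t',t]$, we obtain
\[
\lim_n\frac{v_n(t')-v_n(s)}{v_n(t)-v_n(s)}=0.
\]
If $\min\nu=s$ and $\max\nu=t$, it follows that $\int v_n\,d\nu>v_n(t')$ for most $n$. Thus
$\varphi=K_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
\emph{Sufficiency.} All listed functionals are cash additive and positively homogeneous.
Family (i) is covered by Lemma~\ref{lem:strict}. In (ii), the cases $\theta\in\{0,1\}$ are
clear, and the others come from the graded loss $r(x)=\theta x^++(1-\theta)x^-$, $\ell=\sgn$.

Let $\rho=Q_{\alpha,p,c}$. For $m\in I_F$, we have $h_F(m)>c$ if $m<\rho(F)$, and
$h_F(m)\le c$ if $m>\rho(F)$. Suppose $F\preceq H$ and $\rho(H)<m<\rho(F)$. Then
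$m\in I_F\cap I_H$, and the conditional distributions on either side of $m$ are ordered.
This gives $c<h_F(m)\le h_H(m)\le c$, which is absurd. So $\rho$ is monotone.

Next let $J$ be a proper mixture of $F$ and $H$, where $\rho(F)=\rho(H)\ne\rho(J)$. For $m$
strictly between these two values, $F(m)$ and $H(m)$ lie weakly on one side of $\alpha$, and
$J(m)$ weakly on the other. All three therefore equal $\alpha$, and
$m\in I_F\cap I_H\cap I_J$. The conditional distributions of $J$ above and below $m$ are then
mixtures of those of $F$ and $H$ with the same weights. Such mixing preserves each of the
relations $h(m)\le c$ and $h(m)>c$. But $F$ and $H$ satisfy one of them and $J$ the other, a
contradiction.

\emph{Necessity.} We first fix the weight of the negative part. Put
$u_n(y)=-\ell_n(-e^y)$ and $v_n(y)=\ell_n(e^y)$. These functions are positive, continuous and
strictly increasing. For $\alpha\in(0,1)$ and $\mu,\nu\in\M_f$, let $F_\alpha(\mu,\nu)$ be the
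mixture, with weights $\alpha$ and $1-\alpha$, of the image of $\mu$ under $y\mapsto-e^y$ and
the image of $\nu$ under $y\mapsto e^y$. With $w=(1-\alpha)/\alpha$, set
\begin{gather*}
\A_\alpha:=\Big\{(\mu,\nu)\;\Big|\;w\int v_n\,d\nu\le\int u_n\,d\mu\text{ for most }n\Big\},\\
D_\alpha(\mu,\nu):=\inf\{s\mid(\mu\oplus s,\nu)\in\A_\alpha\}\in[-\infty,\infty].
\end{gather*}

\textsc{Step 1: invariance.} Let $(\mu,\nu)\in\A_\alpha$ and $s>z>t$. By \eqref{eq:sign},
$\rho(F_\alpha(\mu,\nu))\le0$, and by homogeneity
$\rho(F_\alpha(\mu\oplus z,\nu\oplus z))\le0$. Passing to $F_\alpha(\mu\oplus s,\nu\oplus t)$
lowers every atom strictly and makes the risk negative. So
$(\mu\oplus s,\nu\oplus t)\in\A_\alpha$. It follows that, for arbitrary $\mu$ and $\nu$,
\begin{equation}\label{eq:inv}
(\mu\oplus s,\nu\oplus t)\in\A_\alpha\ \text{ if }s-t>D_\alpha(\mu,\nu),\qquad
(\mu\oplus s,\nu\oplus t)\notin\A_\alpha\ \text{ if }s-t<D_\alpha(\mu,\nu).
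\end{equation}
If $F\in\M_f$ and $m\in(\min F,\max F)$ is not an atom, then $F\ominus m=F_\alpha(\mu,\nu)$
with $\alpha=F(m)$. By \eqref{eq:inv} and \eqref{eq:sign},
\begin{equation}\label{eq:read}
D_\alpha(\mu,\nu)<0\implies\rho(F)\le m,\qquad D_\alpha(\mu,\nu)>0\implies\rho(F)\ge m.
\end{equation}

\textsc{Step 2: the form of $D_\alpha$.} The function
$d(\alpha):=D_\alpha(\delta_0,\delta_0)$ is decreasing. If $d(\alpha)$ is infinite, comparison
with point masses gives $D_\alpha\equiv d(\alpha)$. If $d=d(\alpha)$ is finite, \eqref{eq:inv}
shows that for all $y\in\R$ and $\eps>0$,
\begin{equation}\label{eq:uv}
w\,v_n(y-\eps)\le u_n(y+d)<w\,v_n(y+\eps)\quad\text{for most }n.
\end{equation}
With $\varphi$ as in Lemma~\ref{lem:nagumo}, this gives $D_\alpha(\delta_0,\nu)=\varphi(\nu)+d$.
By \eqref{eq:inv}, $\varphi$ is cash additive. So $\varphi=K_p$, where $p$ does not depend on
$\alpha$. Integrating \eqref{eq:uv} against translates of $\mu$ now yields
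\begin{equation}\label{eq:D}
D_\alpha(\mu,\nu)=K_p(\nu)-K_p(\mu)+d(\alpha).
\end{equation}

\textsc{Step 3: $d$ is finite at no more than one point.} Then there is $\alpha_0\in[0,1]$
such that $d=\infty$ to its left and $d=-\infty$ to its right. If $\alpha_0$ is $0$ or $1$,
\eqref{eq:read} gives $\rho=\min$ or $\rho=\max$. Otherwise it gives
$Q^-_{\alpha_0}\le\rho\le Q^+_{\alpha_0}$ on $\M_f$, and $\rho$ equals one of these bounds if
$d(\alpha_0)$ is infinite. If $d(\alpha_0)$ is finite and $m\in I_F$, the right-hand side of
\eqref{eq:D} is $\log h_F(m)+d(\alpha_0)$. In both cases $\rho=Q_{\alpha_0,p,c}$ with
$c=e^{-d(\alpha_0)}$, where $p$ is irrelevant if $c\in\{0,\infty\}$.

\textsc{Step 4: $d$ is finite at two points $\alpha_1<\alpha_2$.} Let $w_i,d_i$ be the
associated constants, $\kappa=w_1/w_2>1$ and $\Delta=d_1-d_2\ge0$. Comparing the two versions
of \eqref{eq:uv}, we find for all $y\in\R$ and $\eps>0$
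\begin{equation}\label{eq:kappa}
v_n(y+\Delta-\eps)<\kappa\,v_n(y)<v_n(y+\Delta+\eps)\quad\text{for most }n.
\end{equation}

Suppose $\Delta=0$. Iterating \eqref{eq:kappa} gives $\lim_nv_n(y')/v_n(y)=0$ for $y'<y$.
Hence $p=\infty$, and \eqref{eq:uv} with $d=d_1$ holds for every $w>0$, so $d\equiv d_1$. By
\eqref{eq:read} and \eqref{eq:D}, $\rho(F)$ is the solution $m$ of
$\max F-m=e^{-d_1}(m-\min F)$. This is (ii).

Suppose $\Delta>0$, and rescale $\ell_n$ so that $v_n(0)=1$. By \eqref{eq:kappa},
$v:=\lim_nv_n$ is finite and positive, and $v(y+\Delta)=\kappa v(y)$ for almost every $y$. By
\eqref{eq:mean}, $\int v\,d\nu=v(K_p(\nu))$ whenever $v$ is continuous at $K_p(\nu)$. Apply
this to two-point distributions. For $p=\pm\infty$ it would make $v$ constant, which is
impossible. For finite $p$, varying the weights shows that $v$ is an affine function of
$e^{py}$, or of $y$ if $p=0$, first at its continuity points and then everywhere by
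monotonicity. The relation $v(y+\Delta)=\kappa v(y)$ leaves only $v(y)=e^{py}$ with $p>0$.
Finally, \eqref{eq:uv} gives $\lim_nu_n(y)=ce^{py}$ with $c=w_1e^{-pd_1}$. Thus
$\lim_n\ell_n$ is the loss in (i), and \eqref{eq:sign} identifies $\rho$ with its shortfall on
$\M_f$, hence on $\M_c$.
\end{proof}

Families (ii) and (iii) are not mixture continuous, so only (i) is elicitable. On the domain
$\M$ we obtain a characterisation of Value at Risk that uses neither comonotonic additivity,
as in \cite{KP16}, nor tail relevance, as in \cite{LW21}.

\begin{corollary}[Value at Risk]\label{cor:var}
If a positively homogeneous risk measure on $\M$ has the CxLS property, then
$Q^-_\alpha\le\rho\le Q^+_\alpha$ on $\M$ for some $\alpha\in(0,1)$.
\end{corollary}
\begin{proof}
Families (i) and (ii) violate \eqref{eq:uniform} for point masses $H$. So the restriction of
$\rho$ to $\M_c$ is some $Q_{\alpha,p,c}$, and \eqref{eq:lead} gives $\La\equiv\alpha$. The
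function $\psi$ in the proof of Theorem~\ref{thm:full} is then constant on each open
half-line, and Step~3 of that proof returns the level $\alpha$ and $G=\delta_0$.
\end{proof}

\section{Conclusions and further questions}\label{sec:concl}

Quantiles of convolutions with a fixed reference distribution generate, by pointwise limits,
all monetary risk measures with convex level sets. The side conditions of the earlier
literature serve to exclude two phenomena that arise in the limit: losses of different orders
of magnitude, and nontrivial ways of breaking ties. Table~\ref{tab:summary} collects the
resulting descriptions.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lp{0.27\textwidth}p{0.40\textwidth}l@{}}
\toprule
\textbf{Domain}&\textbf{Assumption on $\rho$}&\textbf{Description}&\textbf{Result}\\
\midrule
$\M_c$, $\M$&CxLS&pointwise limit of smoothed quantiles&Thm.~\ref{thm:main}\\
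$\M_c$&CxLS&between the two shortfalls of a graded loss&Thm.~\ref{thm:graded}\\
$\M_c$&CxLS, Fatou&shortfall with loss in $(-\infty,\infty]$&Thm.~\ref{thm:fatou}\\
$\M$&CxLS&an $\alpha$-quantile of $F*G$&Thm.~\ref{thm:full}\\
$\M_c$, $\M$&elicitable&shortfall with a strict loss, bounded for $\M$&Thm.~\ref{thm:elic}\\
$\M_c$&CxLS, homogeneous&three parametric families&Thm.~\ref{thm:hom}\\
$\M$&CxLS, homogeneous&an $\alpha$-quantile&Cor.~\ref{cor:var}\\
\bottomrule
\end{tabular}
\medskip
\caption{Descriptions of law-invariant monetary risk measures.}
\label{tab:summary}
\end{table}

Theorems~\ref{thm:main}, \ref{thm:fatou}, \ref{thm:elic} and~\ref{thm:hom} are equivalences.
The other three results in the table locate $\rho$ between a left and a right version. In
those cases the admissible ways of breaking ties are characterised by
Theorem~\ref{thm:main}, but we have no closed formula for them. It would also be of interest to
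know whether Theorem~\ref{thm:main} has an analogue for cash-subadditive risk measures, with
approximations that combine convolution and mixing.

\begin{thebibliography}{99}\small

\bibitem[Bellini and Bignozzi(2015)]{BB15}
Bellini, F. and V. Bignozzi (2015). On elicitable risk measures.
\emph{Quantitative Finance} 15, 725--733.

\bibitem[Bellini and Liebrich(2026)]{BL26}
Bellini, F. and F.-B. Liebrich (2026). Lambda-quantiles under the microscope.
arXiv:2608.07122.

\bibitem[Chew(1989)]{C89}
Chew, S.~H. (1989). Axiomatic utility theories with the betweenness property.
\emph{Annals of Operations Research} 19, 273--298.

\bibitem[Dekel(1986)]{D86}
Dekel, E. (1986). An axiomatic characterization of preferences under uncertainty: weakening
the independence axiom. \emph{Journal of Economic Theory} 40, 304--318.

\bibitem[Delbaen et~al.(2016)]{DBBZ16}
Delbaen, F., F. Bellini, V. Bignozzi and J.~F. Ziegel (2016). Risk measures with the CxLS
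property. \emph{Finance and Stochastics} 20, 433--453.

\bibitem[Fernandes et~al.(2021)]{FGH21}
Fernandes, M., E. Guerre and E. Horta (2021). Smoothing quantile regressions.
\emph{Journal of Business \& Economic Statistics} 39, 338--357.

\bibitem[Fissler and Ziegel(2016)]{FZ16}
Fissler, T. and J.~F. Ziegel (2016). Higher order elicitability and Osband's principle.
\emph{Annals of Statistics} 44, 1680--1707.

\bibitem[F\"ollmer and Schied(2002)]{FS02}
F\"ollmer, H. and A. Schied (2002). Convex measures of risk and trading constraints.
\emph{Finance and Stochastics} 6, 429--447.

\bibitem[Gneiting(2011)]{G11}
Gneiting, T. (2011). Making and evaluating point forecasts.
\emph{Journal of the American Statistical Association} 106, 746--762.

\bibitem[Hausner(1954)]{H54}
Hausner, M. (1954). Multidimensional utilities. In \emph{Decision Processes}, 167--180. Wiley.

\bibitem[Jouini et~al.(2006)]{JST06}
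Jouini, E., W. Schachermayer and N. Touzi (2006). Law invariant risk measures have the Fatou
property. \emph{Advances in Mathematical Economics} 9, 49--71.

\bibitem[Kou and Peng(2016)]{KP16}
Kou, S. and X. Peng (2016). On the measurement of economic tail risk.
\emph{Operations Research} 64, 1056--1072.

\bibitem[Liu and Wang(2021)]{LW21}
Liu, F. and R. Wang (2021). A theory for measures of tail risk.
\emph{Mathematics of Operations Research} 46, 1109--1128.

\bibitem[Mart\'inez-Legaz and Singer(1988)]{MS88}
Mart\'inez-Legaz, J.-E. and I. Singer (1988). The structure of hemispaces in $\R^n$.
\emph{Linear Algebra and its Applications} 110, 117--179.

\bibitem[Nagumo(1930)]{N30}
Nagumo, M. (1930). \"Uber eine Klasse der Mittelwerte.
\emph{Japanese Journal of Mathematics} 7, 71--79.

\bibitem[Osband(1985)]{O85}
Osband, K. (1985). \emph{Providing Incentives for Better Cost Forecasting}. PhD thesis,
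University of California, Berkeley.

\bibitem[P\'ales(1982)]{P82}
P\'ales, Zs. (1982). Characterization of quasideviation means.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae} 40, 243--260.

\bibitem[Steinwart et~al.(2014)]{SPWZ14}
Steinwart, I., C. Pasin, R. Williamson and S. Zhang (2014). Elicitation and identification of
properties. In \emph{Proceedings of the 27th Conference on Learning Theory}, 482--526.

\bibitem[Wang and Wei(2020)]{WW20}
Wang, R. and Y. Wei (2020). Risk functionals with convex level sets.
\emph{Mathematical Finance} 30, 1337--1367.

\bibitem[Wang and Ziegel(2015)]{WZ15}
Wang, R. and J.~F. Ziegel (2015). Elicitable distortion risk measures: a concise proof.
\emph{Statistics \& Probability Letters} 100, 172--175.

\bibitem[Weber(2006)]{W06}
Weber, S. (2006). Distribution-invariant risk measures, information, and dynamic consistency.
\emph{Mathematical Finance} 16, 419--441.

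\bibitem[Ziegel(2016)]{Z16}
Ziegel, J.~F. (2016). Coherence and elicitability. \emph{Mathematical Finance} 26, 901--918.

\end{thebibliography}

\end{document}
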